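\documentclass[11pt,letterpaper]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.2cm]{geometry}
\usepackage{enumitem}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=red]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{observation}[theorem]{Observation}

\newcommand{\eps}{\epsilon}
\newcommand{\OPT}{\mathrm{OPT}}
\newcommand{\cost}{\mathrm{cost}}
\newcommand{\poly}{\mathrm{poly}}
\newcommand{\diam}{\mathrm{diam}}
\newcommand{\pr}{\mathrm{price}}
\newcommand{\In}{\mathrm{In}}
\newcommand{\Free}{\mathrm{Free}}
\newcommand{\LP}{\mathrm{LP}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cQ}{\mathcal{Q}}

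\title{Constant-Factor Approximation in Polynomial Time for Clustering\\ with Arbitrary Size and Composition Constraints}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Capacitated, lower-bounded, fair and diverse clustering all restrict how many points of each class a cluster may contain. General approximation frameworks for such constraints take time exponential in the number $k$ of clusters. Polynomial-time constant-factor algorithms have been designed for one constraint at a time.

We give a single polynomial-time algorithm for all constraints of this kind. The points are partitioned into $\Gamma$ classes, and every potential center has an \emph{arbitrary} list of allowed vectors of class counts, each with its own opening weight. For $k$-median and $k$-means in general metrics, our deterministic algorithm has approximation ratio $\poly(\Gamma/\eps)$ and runs in time polynomial in the input size, $1/\eps$ and $n^{\Gamma}$. It uses every center at most once and never exceeds the budget $k$. The counts of each cluster differ from an allowed vector by at most an $\eps$ fraction of its size, followed by rounding to integers. The lists need not be monotone, convex or closed under merging clusters.

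With one class, this extends the known bicriteria algorithms for capacitated $k$-median to every constraint on cluster sizes, to knapsack budgets, and to $k$-means. Any size constraint can also be combined with fairness for any number of groups. We show that the ratio must grow with $\Gamma$, and that the running time cannot be polynomial in $\Gamma$, unless $\mathrm{P}=\mathrm{NP}$.
\end{abstract}

\section{Introduction}

In $k$-median and $k$-means clustering, we choose $k$ centers in a metric space and assign $n$ points to them so as to minimize the sum of the distances or of their squares. Applications often restrict the clusters. A center may have a capacity. A cluster may have to be large enough to protect the privacy of its members~\cite{Svitkina}. In fair clustering, introduced by Chierichetti et al.~\cite{CKLV}, the points belong to protected groups, and each group must be suitably represented in every cluster~\cite{Bera,Bercea}.

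These constraints have a common description. Partition the points into $\Gamma$ \emph{classes}, putting two points in the same class if they belong to the same groups. The \emph{profile} of a cluster is the vector that counts its points in each class. Each constraint above specifies which profiles a center may receive. In the language of Bandyapadhyay, Fomin and Simonov~\cite{BFS}, it specifies the allowed rows of the constraint matrix.

When the running time may be exponential in $k$, there is a general theory of such problems. Ding and Xu~\cite{DingXu} and Bhattacharya et al.~\cite{BJK} developed it in Euclidean space. In general metrics, Bandyapadhyay et al.~\cite{BFS} and Goyal et al.~\cite{GJK} obtained ratios $3+\eps$ for $k$-median and $9+\eps$ for $k$-means for a broad family of constraints. These frameworks enumerate candidate sets of $k$ centers and solve an assignment problem for each.

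The polynomial-time algorithms, in contrast, rely on the shape of a particular constraint. Those for fairness and lower bounds use that the union of two feasible clusters is feasible. Those for capacities use that a subset of a feasible cluster is feasible. Even for capacities alone, a constant ratio with $k$ centers and a $(1+\eps)$ violation required a sequence of works on strong linear programs~\cite{Li15,Li16,BRU,DemirciLi,DaiLi}. Both closure properties are lost as soon as we combine fairness with capacities. This raises the question of whether any structure is needed at all.

\begin{quote}
\emph{Does every constraint on cluster profiles admit a polynomial-time constant-factor approximation with $k$ centers and an arbitrarily small violation?}
\end{quote}

\subsection{Our Results and Contributions}

We answer this question affirmatively for every fixed number of classes.

\begin{theorem}[\textbf{Informal}]\label{thm:informal}
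Suppose that every potential center has an arbitrary list of allowed profiles, each with a nonnegative weight, and that the total weight must be at most $k$. For $k$-median and $k$-means, there is a deterministic algorithm, with running time polynomial in the input size, $1/\eps$ and $n^\Gamma$, that returns a clustering with the following properties.
\begin{itemize}[nosep]
\item The centers are distinct and their total weight is at most $k$.
\item The profile of each cluster is within $\ell_1$ distance $\eps\|v\|_1$ of a profile $v$ allowed at its center, up to rounding each entry to an adjacent integer.
\item The cost is at most $\poly(\Gamma/\eps)$ times the optimal cost of a clustering with no violation.
\end{itemize}
\end{theorem}

The formal statement is Theorem~\ref{thm:main}. Unit weights give the usual bound of $k$ centers. The guarantee holds for each cluster separately, however much the cluster sizes vary.

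With $\Gamma=1$, the theorem covers every constraint on cluster sizes. In particular, we obtain constant ratios for $k$-means with non-uniform hard capacities, and for $k$-median and $k$-means with non-uniform lower and upper bounds under a knapsack budget. The size bounds are violated by a factor of $1\pm\eps$ and the budget is not violated. We are not aware of earlier polynomial-time algorithms with these guarantees.

With more classes, the theorem covers vector capacities and demographic quotas that differ between centers. It also covers non-convex rules, such as ``each class is either absent from a cluster or forms at least a tenth of it''. For $(\alpha,\beta)$-fairness combined with a size constraint, we remove the dependence on $\Gamma$ altogether (Corollary~\ref{cor:fair}). Table~\ref{tab:results} compares these results with earlier ones.

For general constraints, a dependence on $\Gamma$ is necessary. Already for a fixed $\eps>0$, it is NP-hard to achieve a ratio of $o(\log\Gamma)$ for $k$-median or $o(\log^2\Gamma)$ for $k$-means. If $\Gamma$ is part of the input, it is NP-hard to find any solution with violation $\eps$ (Theorem~\ref{thm:hard}).

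\begin{table}[h]
\centering\small
\renewcommand{\arraystretch}{1.25}
\begin{tabular}{|l|l|l|l|l|l|}
\hline
 & constraint & objective & ratio & violation & time\\ \hline
\cite{BFS,GJK} & general & median, means & $3+\eps$, $9+\eps$ & none & exponential in $k$\\
\cite{Bera,Bercea} & fairness & median, means & $O(1)$ & additive & polynomial\\
\cite{DemirciLi} & capacities & median & $O(\eps^{-5})$ & $1+\eps$ & $n^{\poly(1/\eps)}$\\
\cite{DaiLi} & capacities & median & $O(\eps^{-6})$ & $1+\eps$ & $\poly(n,1/\eps)$\\ \hline
Cor.~\ref{cor:size} & any sizes & median, means & $\poly(1/\eps)$ & $1\pm\eps$ & $\poly(n,1/\eps)$\\
Cor.~\ref{cor:fair} & any sizes, fairness & median, means & $\poly(1/\eps)$ & $1\pm\eps$, additive & $\poly(n,1/\eps)$\\
Thm.~\ref{thm:main} & any profiles & median, means & $\poly(\Gamma/\eps)$ & $\eps\cdot{}$size & $\poly(n^\Gamma,1/\eps)$\\ \hline
\end{tabular}
\caption{Constant-factor approximations in general metrics with at most $k$ centers. Violated bounds are rounded to integers. The first row requires an algorithm for the assignment problem.}
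\label{tab:results}
\end{table}

\subsection{Comparison with Related Work}

The closest polynomial-time results concern capacitated $k$-median. The natural linear program has an unbounded gap if the violation is below a factor of two. Li~\cite{Li15,Li16} overcame this barrier with $(1+\eps)k$ centers. Byrka et al.~\cite{BRU} obtained $k$ centers and a $(1+\eps)$ violation of uniform capacities, and Demirci and Li~\cite{DemirciLi} handled non-uniform capacities. Dai and Li~\cite{DaiLi} recently simplified this approach and made the running time polynomial in $1/\eps$.

We take a central idea from these works: an isolated piece of the instance must be solved integrally, whereas a large piece can absorb rounding errors. Their pieces are built from a fractional solution, by a spanning tree construction that counts fractionally open centers. Ours are built in advance from the numbers of points, at all distance scales. We do not improve their ratios for capacitated $k$-median.

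For simultaneous lower and upper bounds, Gupta et al.~\cite{GGD} preserve the lower bounds and exceed the upper bounds by a constant factor. Versions with uniform capacities and non-uniform opening costs are studied in~\cite{BFRS,GGKP}. Cheng et al.~\cite{CMD} consider capacitated $k$-median and $k$-means with $(1+\eps)k$ centers. Their results for non-uniform capacities assume low dimension.

\subsection{Other Related Work}

Without any violation, tree embeddings give an $O(\log k)$-approximation for capacitated $k$-median~\cite{ABMMW}. They give the same ratio for fair $k$-median with a fixed number of groups~\cite{DMV} and for pairwise fair $k$-median~\cite{Vakilian}. Constant ratios for capacitated clustering are known in time exponential in $k$~\cite{ABMMW,CL}. Bhore et al.~\cite{BGI} give parameterized approximation schemes for constrained clustering in restricted metrics.

\paragraph{Organization.} Section~\ref{sec:prelim} defines the problem and Section~\ref{sec:tech} outlines the proof. Section~\ref{sec:islands} decomposes the metric, Section~\ref{sec:lp} presents the linear program, and Section~\ref{sec:round} rounds it. Section~\ref{sec:apps} contains the applications and Section~\ref{sec:hard} the lower bounds. We close with open questions in Section~\ref{sec:concl}.

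\section{Preliminaries}\label{sec:prelim}

We are given a set $P$ of $n$ points, a finite set $F$ of facilities (potential centers), and a metric $d$ on $X=P\cup F$. We regard $P$ and $F$ as disjoint and allow distinct elements to be at distance zero. The points are partitioned into classes $P^1,\dots,P^\Gamma$. We fix an integer $z\ge1$; the $k$-median objective is $z=1$ and the $k$-means objective is $z=2$.

For a vector $v$, let $|v|$ be its $\ell_1$ norm. For $Y\subseteq X$, let $\mu(Y)=|Y\cap P|$, and let $\pi(Y)=(|Y\cap P^t|)_{t=1}^{\Gamma}$ be the profile of $Y$. We write $\mu(x,r)$ for the number of points of $P$ in the closed ball $\mathsf B(x,r)$.

An \emph{option} $o$ consists of a facility $f_o$, a profile $v_o\in\mathbb Z_{\ge0}^\Gamma$ with $1\le|v_o|\le n$, and a weight $w_o\ge0$. The input contains a list of options and a budget $k$. To allow several clusters at one location, one makes copies of the facility.

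\begin{definition}
An \emph{$\eps$-solution} consists of a set $S$ of options and an assignment $\varphi:P\times S\to\mathbb R_{\ge0}$ such that:
\begin{enumerate}[nosep]
\item the options in $S$ have distinct facilities and total weight at most $k$;
\item $\sum_{o\in S}\varphi(p,o)=1$ for every $p\in P$;
\item for every $o\in S$, the vector $\varphi_o=\big(\sum_{p\in P^t}\varphi(p,o)\big)_{t=1}^\Gamma$ satisfies $|\varphi_o-v_o|\le\eps|v_o|$.
\end{enumerate}
Its cost is $\sum_{p,o}\varphi(p,o)\,d(p,f_o)^z$. We assume that a $0$-solution exists, and let $\OPT$ be the least cost of one.
\end{definition}

\begin{observation}\label{obs:integral}
Any assignment can be made integral in polynomial time without increasing its cost, so that every entry of $\varphi_o$ and every size $|\varphi_o|$ is rounded to its floor or its ceiling.
\end{observation}

\begin{proof}
View $\varphi$ as a flow from each $p\in P^t$ through a node $(o,t)$ and a node $o$ to a sink. Bound the flow through each of these nodes by the floor and the ceiling of its current value, and take an integral minimum-cost flow.
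\end{proof}

In particular, $\OPT$ is attained by an integral assignment. We can now state our main theorem.

\begin{theorem}\label{thm:main}
Fix $z\ge1$. There is a deterministic algorithm that, given an instance and $\eps\in(0,1]$, computes an $\eps$-solution of cost at most $(2\Gamma/\eps)^{O(1)}\cdot\OPT$. Its running time is polynomial in the input size, $1/\eps$ and $(n+1)^\Gamma$.
\end{theorem}

Throughout, we use the parameters
\[
\eta=\eps^2/100,\qquad K=2\Gamma/\eta,\qquad H=4K,\qquad M=\lceil 2H^2/\eta\rceil,\qquad \Lambda=40M.
\]
We write $a\lesssim b$ if $a\le(2\Gamma/\eps)^{O(1)}b$, where the exponent depends only on $z$. We freely use the inequality $(a+b+c)^z\le3^{z-1}(a^z+b^z+c^z)$.

For $Y\subseteq X$ and $V\in\{0,\dots,2n\}^\Gamma$, let $W(Y,V)$ be the least weight of a set of options with distinct facilities in $Y$ whose profiles sum to $V$. It is $\infty$ if there is no such set. The knapsack dynamic program, which processes the facilities of $Y$ one at a time, computes these values and the corresponding sets.

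We have $\OPT=0$ exactly when $\sum_Y W(Y,\pi(Y))\le k$, where $Y$ ranges over the maximal sets of elements at mutual distance zero. In that case the dynamic program solves the instance. From now on we assume $\OPT\ge d_{\min}^z$, where $d_{\min}$ is the least positive distance. We set $r_0=d_{\min}/n$, so that $nr_0^z\le d_{\min}^z$.

\section{Our Techniques}\label{sec:tech}

The algorithm rounds one linear program, and it handles clusters in two ways.

\paragraph{Light clusters.} Define the \emph{absorbing radius} of an option $o$ as
\[
R_o=\min\{r:\mu(f_o,r)\ge K|v_o|\},
\]
with $R_o=\infty$ if there is no such $r$. Suppose that we can afford to pay $|v_o|R_o^z$ for every cluster. Then we can gather fractional clusters into pools, round each pool down, and lose only $2\Gamma$ clusters per pool. The points of the lost clusters are \emph{forwarded} to nearby points and join the clusters of those points. If every point receives only a small fraction of a point in this way, then no cluster changes by much. No property of the constraint is used here.

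\paragraph{Islands.} If the absorbing radius of a cluster is much larger than its actual radius, then the number of points around it grows slowly with the distance. Such a cluster lies in an \emph{island}, a set with few points near its boundary. We build a laminar family of islands before looking at any solution. To \emph{close} an island is to serve its points by the cheapest set of its own options whose profiles nearly sum to the profile of the island. The linear program knows the weight of this set and the price of closing the island.

\paragraph{Meeting the budget.} The fractional solution may save weight by occasionally merging an island into a larger one, or dissolving it into a large population nearby. Each of these events can be rare, and yet ignoring all of them would exceed the budget. We first close all islands that the fractional solution pays for. We then charge the excess weight to the rare events above them. Because these events are rare, we can sample them with $1/\eta$ times their probability and still obtain disjoint ones. This recovers twice the excess in expectation, and the spare factor lets us meet the budget exactly.

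\section{Islands}\label{sec:islands}

Let $r_i=\Lambda^ir_0$, and let $I$ be the least index with $r_{I-1}\ge2\diam(X)$. We construct nested partitions $\cQ_0,\dots,\cQ_I$ of $X$. Parts at different levels are regarded as different objects, even if they are equal as sets. For $Q\in\cQ_i$ with $i\ge1$, put $r_Q=r_i$ and
\[
\partial Q=\{p\in P:\text{for some $x\in X$ with $d(p,x)\le r_{i-1}$, exactly one of $p,x$ lies in $Q$}\}.
\]
We call $Q$ an \emph{island} if $\mu(Q)>0$ and $|\partial Q|\le\eta\mu(Q)$. We call $x\in X$ \emph{dense at level $i$} if $0<\mu(x,4r_i)\le H\mu(x,r_{i-1})$. The next lemma is a form of ball growing and ball carving~\cite{LR,CKR}, applied only around dense elements.

\begin{lemma}\label{lem:islands}
In polynomial time we can construct partitions $\cQ_0,\dots,\cQ_I=\{X\}$, each refining the next, whose parts at level $i$ have diameter at most $r_i$. If $x$ is dense at level $i\ge 1$, then the part $Q\in\cQ_i$ containing $x$ is an island and $\mu(Q)\ge\mu(x,r_{i-1})/2$.
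\end{lemma}

\begin{proof}
Let $\cQ_0$ consist of singletons. To construct level $i$, write $r=r_i$ and $r'=r_{i-1}=r/(40M)$. Choose an ordered maximal set of dense elements with pairwise distances greater than $2r'$, and call them \emph{seeds}.

For a seed $c$, consider the radii $\rho=r/8+5jr'$ for $0\le j<M$. They lie in $[r/8,r/4]$. The shells $\{p\in P:|d(c,p)-\rho|\le2r'\}$ are disjoint and contained in $\mathsf B(c,r/2)$. Choose a radius $\rho_c$ whose shell has at most $\mu(c,r/2)/M$ points.

Fix a representative in every part of $\cQ_{i-1}$. The part \emph{joins} the first seed $c$ such that $\mathsf B(c,\rho_c)$ contains its representative, if there is one. Merge the parts that join the same seed, and keep the others as they are. This gives $\cQ_i$. A merged part has diameter at most $2(r/4+r')\le r$. At level $I$ there is a single seed and every part joins it.

Now let $x$ be dense and let $Q\in\cQ_i$ contain $x$. By maximality, $x$ is within $2r'$ of a seed. The representative of its old part is then within $3r'\le r/8$ of that seed. So $Q$ consists of the parts that joined some seed.

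Consider $p\in\partial Q$, and let $x'$ be within $r'$ of $p$ with exactly one of the two in $Q$. The old parts of $p$ and $x'$ end up in different new parts, and at least one of them joined a seed. Hence some ball $\mathsf B(c,\rho_c)$ contains exactly one of their representatives. Both representatives are within $2r'$ of $p$, so $p$ lies in the chosen shell of $c$. Moreover,
\[
d(c,x)\le(r/4+2r')+(r'+r)\le3r/2.
\]

There are at most $H$ seeds within $3r/2$ of $x$. Indeed, their balls $\mathsf B(c,r')$ are disjoint and lie in $\mathsf B(x,2r)$, and each satisfies $\mu(c,r')\ge\mu(c,4r)/H\ge\mu(x,2r)/H$. The shell of each of these seeds has at most $\mu(x,2r)/M$ points. Therefore
\[
|\partial Q|\le H\mu(x,2r)/M\le H^2\mu(x,r')/M\le\eta\mu(x,r')/2.
\]
Every point of $P\cap\mathsf B(x,r')$ outside $Q$ belongs to $\partial Q$. Thus $\mu(Q)\ge\mu(x,r')/2$, and so $|\partial Q|\le\eta\mu(Q)$.
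\end{proof}

Fix an element $x_Q$ in every island $Q$. An island at level $i<I$ is \emph{terminal} if $\mu(x_Q,4r_{i+1})>H\mu(Q)$.

\begin{observation}\label{obs:terminal}
Let $Q$ be an island at level $i<I$.
\begin{enumerate}[nosep,label=(\roman*)]
\item If $Q$ is terminal, then every option $o$ with $f_o\in Q$ and $|v_o|\le4\mu(Q)$ has $R_o\le5\Lambda r_Q$.
\item Otherwise, the part $Q^+\in\cQ_{i+1}$ containing $Q$ is an island, and $\mu(Q^+)\le H\mu(Q)$.
\end{enumerate}
\end{observation}

\begin{proof}
In case (i), $\mu(f_o,5r_{i+1})\ge\mu(x_Q,4r_{i+1})>H\mu(Q)\ge K|v_o|$. In case (ii), $x_Q$ is dense at level $i+1$, because $\mu(x_Q,r_i)\ge\mu(Q)$. Apply Lemma~\ref{lem:islands} and note that $Q^+\subseteq\mathsf B(x_Q,r_{i+1})$.
\end{proof}

\paragraph{Bags.} We call every island $Q$ a \emph{closed bag}. For every terminal island $Q$ we also create an \emph{open bag} $Q^\circ$, with the same elements, level and radius as $Q$. It represents dissolving $Q$ into the larger population around it.

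We write $b\prec b'$ if $b\subseteq b'$ and $b$ has a lower level, or if $b=Q$ and $b'=Q^\circ$. Two bags are comparable exactly when they intersect. For a bag $b$ and an island $Q$, define
\[
\pr(b)=\mu(b)r_b^z,\qquad \kappa(Q)=\min\{W(Q,V):|V-\pi(Q)|\le2\eta\mu(Q)\}.
\]

\section{The Linear Program}\label{sec:lp}

A \emph{column} $a$ is an option together with a \emph{label}. The label is either $\bot$ or a bag that contains the facility of the option. We write $f_a,v_a,w_a,R_a$ for the data of the option. A label $\bot$ or an open label is allowed only if $R_a<\infty$. A closed label $Q$ is allowed only if $|v_a|\le2\mu(Q)$. For an island $Q$, let
\[
\In(Q)=\{a: f_a\in Q,\text{ and the label of $a$ is $\bot$ or a bag $b\preceq Q$}\}.
\]

The program has nonnegative variables $y_a$ for columns, $x_{pa}$ for assignments, and $u_b$ for bags. We abbreviate $U(b)=\sum_{b'\succ b}u_{b'}$, and $w(Y)=\sum_{a\in Y}w_ay_a$ for a set $Y$ of columns. For a number $B\ge d_{\min}^z$, the program $\LP(B)$ sets $u_b=0$ whenever $\pr(b)>B$ and has the following constraints:
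\begin{align}
&\sum_a x_{pa}=1,\qquad \sum_{p\in P^t}x_{pa}=v_{a,t}\,y_a &&\text{for all }p,a,t,\label{lp:assign}\\
&\sum_{a:f_a=f}y_a\le1,\qquad \sum_a w_ay_a\le k &&\text{for all }f\in F,\label{lp:budget}\\
&\sum_{p,a}x_{pa}d(p,f_a)^z+\sum_{a\text{ with label $\bot$ or open}}y_a|v_a|R_a^z+\sum_b u_b\pr(b)\le B,\label{lp:cost}\\
&\sum_{a\text{ with label }b}y_a|v_a|\le2\mu(b)u_b &&\text{for all bags }b,\label{lp:mass}\\
&\sum_{a\text{ with label }Q}w_ay_a\ge\kappa(Q)u_Q &&\text{for all islands }Q,\label{lp:own}\\
&w(\In(Q))\ge\kappa(Q)\big(1-U(Q)\big) &&\text{for all islands }Q,\label{lp:weight}\\
&\Big|\sum_{a\in\In(Q)}y_av_a-\pi(Q)\Big|\le\big(2\eta+U(Q)\big)\mu(Q) &&\text{for all islands }Q.\label{lp:balance}
\end{align}
If $\kappa(Q)=\infty$, we read \eqref{lp:own} as $u_Q=0$ and \eqref{lp:weight} as $U(Q)\ge1$. Constraint~\eqref{lp:balance} is made linear by $\Gamma$ auxiliary variables.

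\begin{lemma}\label{lem:relax}
$\LP(B)$ is feasible for some $B\lesssim\OPT$, and hence for all larger values of $B$.
\end{lemma}

\begin{proof}
Fix an optimal solution with option set $S^*$ and an integral assignment. We identify each option in $S^*$ with its cluster. We first find islands whose prices this solution can pay, and then use them to label its clusters.

\emph{Light clusters.} For $o\in S^*$, let $\cost(o)$ be the cost of its cluster and let $\rho_o=(2\cost(o)/|v_o|)^{1/z}$. At least half of the cluster is within $\rho_o$ of $f_o$. Let $i(o)\le I$ be the least $i\ge1$ with $r_{i-1}\ge\rho_o$. Since $r_{i(o)}\le\Lambda^2\max\{r_0,\rho_o\}$, we have
\begin{equation}\label{eq:radii}
\sum_{o\in S^*}|v_o|\,r_{i(o)}^z\lesssim\OPT.
\end{equation}
Call $o$ \emph{light} if $R_o\le4r_{i(o)}$. If $o$ is not light, then
\[
\mu(f_o,4r_{i(o)})<K|v_o|\le2K\mu(f_o,r_{i(o)-1}),
\]
so $f_o$ is dense at level $i(o)$. By Lemma~\ref{lem:islands}, it lies in an island $Q(o)$ of that level with
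\begin{equation}\label{eq:Qo}
|v_o|/4\le\mu(Q(o))\le K|v_o|.
\end{equation}

\emph{Disturbed islands.} A point \emph{crosses} an island $Q$ if exactly one of the point and its facility lies in $Q$. Let $\chi(Q)$ be the number of such points. The profiles of the clusters centered in $Q$ sum to a vector within distance $\chi(Q)$ of $\pi(Q)$. Call $Q$ \emph{disturbed} if $\chi(Q)>2\eta\mu(Q)$. The island at level $I$ is not disturbed.

If $Q$ is disturbed, more than half of its crossing points lie outside $\partial Q$, and each of those travels more than $r_Q/\Lambda$. Hence $(\mu(Q)+\chi(Q))r_Q^z\lesssim$ the cost of the points that cross $Q$.

Consider all disturbed islands together with all islands $Q(o)$, and let $\cM$ be the set of maximal ones. The members of $\cM$ are disjoint, so a point crosses at most two of them. An undisturbed member equals some $Q(o)$ and has $\chi(Q)\le\mu(Q)$. With \eqref{eq:radii} and \eqref{eq:Qo}, this gives
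\begin{equation}\label{eq:M}
\sum_{Q\in\cM}\big(\mu(Q)+\chi(Q)\big)r_Q^z\lesssim\OPT.
\end{equation}

\emph{The labels.} For $Q\in\cM$, define
\[
b(Q)=\begin{cases}Q&\text{if $Q$ is not disturbed,}\\ Q^\circ&\text{if $Q$ is disturbed and terminal,}\\ Q^+&\text{if $Q$ is disturbed and not terminal.}\end{cases}
\]
\emph{Flag} the maximal bags among the $b(Q)$. The flagged bags are disjoint. Every disturbed island lies strictly below a flagged bag, and every cluster that is not light has its facility in a flagged bag. In particular, a flagged closed bag is not disturbed.

Label each $o\in S^*$ by the flagged bag containing $f_o$, or by $\bot$ if there is none. Set $y_a=1$ for these columns, and let $x$ be the optimal assignment. Set $u_b=1$ for a flagged closed bag and $u_{Q^\circ}=1+\chi(Q)/\mu(Q)$ for a flagged open bag. All other variables are zero.

\emph{Verification.} Constraints \eqref{lp:assign} and \eqref{lp:budget} are immediate. The clusters centered in an island $Q$ have total size at most $\mu(Q)+\chi(Q)$. This gives \eqref{lp:mass} and shows that the closed labels are allowed.

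A cluster labeled $\bot$ is light. Consider a cluster $o$ that is labeled $Q^\circ$ and is not light. The islands $Q(o)$ and $Q$ share $f_o$, and $Q\in\cM$, so $Q(o)\preceq Q$. Thus $|v_o|\le4\mu(Q)$, and $R_o\le5\Lambda r_Q$ by Observation~\ref{obs:terminal}(i). So all labels are allowed, and the second sum in \eqref{lp:cost} is $\lesssim\OPT$ by \eqref{eq:radii} and \eqref{eq:M}. The third sum is $\lesssim\OPT$ by \eqref{eq:M} and Observation~\ref{obs:terminal}(ii). Take $B$ to be the left side of \eqref{lp:cost}. Flagged bags have $u_b\ge1$, so their prices are at most $B$.

Finally, consider an island $Q$. If it lies strictly below a flagged bag, then $U(Q)\ge1$, $u_Q=0$, and $y$ vanishes on $\In(Q)$. So \eqref{lp:own}--\eqref{lp:balance} hold. Otherwise $Q$ is not disturbed, and the columns of all clusters centered in $Q$ belong to $\In(Q)$. Their profiles sum to within $2\eta\mu(Q)$ of $\pi(Q)$, so their weight is at least $\kappa(Q)$. This gives \eqref{lp:weight} and \eqref{lp:balance}. If $Q$ is itself flagged, they all have label $Q$, which gives \eqref{lp:own}.
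\end{proof}

The algorithm tries $B=2^jd_{\min}^z$ for $j=0,1,\dots$ and takes the first feasible program. Thus $B\lesssim\OPT$. We fix a solution $(x,y,u)$ of this program.

\section{Rounding the Linear Program}\label{sec:round}

In this section we turn $(x,y,u)$ into an $\eps$-solution of cost $\lesssim B$, which proves Theorem~\ref{thm:main}.

\subsection{Choosing the Islands to Close}

Call a bag $b$ \emph{rare} if $U(b)+u_b\le\eta$. Let $\cA$ be a family of disjoint islands, each with $U(Q)\le\eta$. By \eqref{lp:weight}, each of them has $\kappa(Q)<\infty$. A column outside $\bigcup_{Q\in\cA}\In(Q)$ is \emph{dropped} if its label is a rare bag, and is \emph{free} otherwise. Let $\Free(\cA)$ be the set of free columns.

Every bag above a member of $\cA$ is rare. Consequently, \emph{no free column has its facility in a member of $\cA$}.

\begin{lemma}\label{lem:close}
In polynomial time we can find such a family $\cA$ with
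\begin{align}
\sum_{Q\in\cA}\kappa(Q)+(1-2\eta)\,w(\Free(\cA))&\le k,\label{eq:A-weight}\\
\sum_{Q\in\cA}\pr(Q)+\sum_{a\in\Free(\cA)}y_a|v_a|R_a^z&\lesssim B.\label{eq:A-cost}
\end{align}
\end{lemma}

\begin{proof}
Call $b$ a \emph{base bag} if $U(b)\le\eta<U(b)+u_b$. These are the maximal bags that are not rare. They are disjoint, all bags above them are rare, and no bag below them is rare. By \eqref{lp:cost},
\begin{equation}\label{eq:base}
\sum_{b\text{ base}}\pr(b)\le\frac1\eta\sum_{b\text{ base}}\ \sum_{b'\succeq b}u_{b'}\mu(b)r_{b'}^z\le\frac1\eta\sum_{b'}u_{b'}\mu(b')r_{b'}^z\le\frac B\eta.
\end{equation}
We start with the family $\cA_0$ of closed base bags. Let $D$ be the left side of \eqref{eq:A-weight} for $\cA_0$, minus $k$.

\emph{Charging the excess to rare bags.} Call $Q\in\cA_0$ \emph{short} if $w(\In(Q))<\kappa(Q)$. For a rare bag $b$, let $\sigma_b$ be the sum of $\kappa(Q)$ over the short islands $Q\prec b$. The free columns, the sets $\In(Q)$ for $Q\in\cA_0$, and the columns with rare labels are pairwise disjoint. So \eqref{lp:budget} and \eqref{lp:own} give
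\[
k\ge w(\Free(\cA_0))+\sum_{Q\in\cA_0}w(\In(Q))+\sum_{b\text{ rare, closed}}\kappa(b)u_b.
\]
By \eqref{lp:weight}, it follows that
\[
D\le\sum_{Q\text{ short}}\kappa(Q)U(Q)-\sum_{b\text{ rare, closed}}\kappa(b)u_b
=\sum_{b\text{ rare, open}}u_b\sigma_b+\sum_{b\text{ rare, closed}}u_b\big(\sigma_b-\kappa(b)\big).
\]
Define the \emph{gain} of a rare bag to be $g_b=2\eta\sigma_b$ if $b$ is open, and $g_b=\max\{0,\sigma_b-\kappa(b)\}$ if $b$ is closed. Then
\begin{equation}\label{eq:gain}
\sum_{b\text{ rare}}u_bg_b\ge2\eta D.
\end{equation}

A rare bag $b$ with positive gain can be \emph{applied} to the family as follows.
\begin{itemize}[nosep]
\item If $b$ is closed, replace the members of $\cA_0$ below $b$ by $b$. No column becomes free.
\item If $b$ is open, remove the short islands below $b$. For each such island $Q$, the columns of $\In(Q)$ become free. Their contribution to \eqref{eq:A-weight} is less than $(1-2\eta)\kappa(Q)$.
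\end{itemize}
In either case the left side of \eqref{eq:A-weight} decreases by at least $g_b$. For disjoint bags these changes concern disjoint sets of islands and columns, so the decreases add up.

\emph{Selecting rare bags.} If $D\le0$, let $\cE=\emptyset$. Otherwise, choose $\tau$ uniformly from $[0,\eta)$ and let
\[
\cE_\tau=\{b\text{ rare}:U(b)\le\tau<U(b)+u_b\}.
\]
Comparable bags have disjoint intervals, so $\cE_\tau$ consists of disjoint bags. A rare bag $b$ belongs to it with probability $u_b/\eta$. By \eqref{eq:gain} and \eqref{lp:cost},
\[
\mathbb E\sum_{b\in\cE_\tau}\Big(\frac{g_b}{D}-\frac{\eta\,\pr(b)}{B}\Big)\ge2-1=1.
\]
There are only polynomially many distinct families $\cE_\tau$, so we can find one whose sum is at least $1$. Keep only its bags with a positive term. Their total gain is at least $D$, and each satisfies $\pr(b)<Bg_b/(\eta D)$.

List these bags in any order, and let $\cE$ be the shortest prefix with total gain at least $D$. The bags before the last one have total price at most $B/\eta$. The last one has price at most $B$, because $u_b>0$. Let $\cA$ be the result of applying all bags of $\cE$ to $\cA_0$. Then \eqref{eq:A-weight} holds.

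\emph{The cost.} The base bags and the bags of $\cE$ have total price $\lesssim B$, by \eqref{eq:base} and the choice of $\cE$. This bounds the first sum in \eqref{eq:A-cost}. Free columns with label $\bot$ or an open label are paid for by \eqref{lp:cost}.

It remains to consider a free column $a$ with a closed label $Q'$. The bag $Q'$ is not rare, so $Q'\preceq b$ for a base bag $b$. If $b$ is closed, then $a\in\In(b)$, and $a$ can be free only if an open bag of $\cE$ removed $b$. In all cases, therefore, $Q'\preceq Q$ for a terminal island $Q$ such that $Q^\circ$ is a base bag or belongs to $\cE$.

For this island we have $a\in\In(Q)$ and $|v_a|\le2\mu(Q)$. So $R_a\le5\Lambda r_Q$ by Observation~\ref{obs:terminal}(i). Also $U(Q)\le\eta+u_{Q^\circ}$, and hence \eqref{lp:balance} gives $\sum_{a\in\In(Q)}y_a|v_a|\le(2+u_{Q^\circ})\mu(Q)$. All these columns together thus contribute at most
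\[
(5\Lambda)^z\sum_{Q^\circ\text{ base or in }\cE}(2+u_{Q^\circ})\,\pr(Q^\circ)\lesssim B.\qedhere
\]
\end{proof}

\subsection{Rounding the Free Columns}

Fix the family $\cA$ from Lemma~\ref{lem:close}. The \emph{stock} of a column $a$ is the measure $(x_{pa})_{p\in P}$. Its profile is $y_av_a$, and the stocks of all columns together contain one unit of each point.

A \emph{routing} of some stock divides it into pieces. Each piece is either \emph{assigned} to an option or \emph{forwarded} to a point of $P$. A piece of $p$ costs its amount times the $z$-th power of the distance from $p$ to its destination. The \emph{load} of a point is the total amount forwarded to it. To \emph{scatter} stock on a measure $h$ on $P$ is to forward each piece of it in proportion to $h$.

\begin{lemma}\label{lem:free}
In polynomial time we can find a set $S_1$ of options of free columns, with distinct facilities and total weight at most $(1-2\eta)w(\Free(\cA))$, and a routing of the stock of the free columns. The routing assigns profile exactly $v_o$ to each $o\in S_1$, has load at most $8\eta$ at every point, and has cost $\lesssim B$.
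\end{lemma}

\begin{proof}
\emph{A hierarchy of cells.} We need a second hierarchy, in which every ball is close to a cell with at least as many points. It uses the densest-ball greedy rule familiar from~\cite{CKMN}. Let $s_i=10^ir_0$. The cells at level $0$ are the singletons of $P$, and the cells at level $i$ will have diameter at most $s_{i+1}$. We stop once $s_i\ge\diam(X)$.

For level $i\ge1$, scan $X$ in nonincreasing order of $\mu(\cdot,s_i)$. Select an element if it is more than $4s_i$ from all elements selected before. Attach each cell of level $i-1$ to the selected element nearest to a fixed representative of the cell, and merge the cells attached to the same element.

The new cell of a selected element $c$ lies in $\mathsf B(c,5s_i)$, so its diameter is at most $s_{i+1}$. It contains $P\cap\mathsf B(c,s_i)$, because an old cell that meets this ball has its representative within $2s_i$ of $c$. Every $x\in X$ is within $4s_i$ of a selected $c$ with $\mu(c,s_i)\ge\mu(x,s_i)$.

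For a free column $a$, take the least $i\ge1$ with $s_i\ge R_a$, and apply the last statement to $x=f_a$. We obtain a cell $N_a$ at level $i$, the \emph{home} of $a$. Write $s_N=s_i$ for a cell $N$ at level $i$. Then
\begin{equation}\label{eq:home}
\mu(N_a)\ge K|v_a|,\qquad N_a\subseteq\mathsf B(f_a,9s_{N_a}),\qquad \sum_{a\text{ free}}y_a|v_a|s_{N_a}^z\lesssim B.
\end{equation}
The last bound follows from $s_{N_a}\le10\max\{R_a,r_0\}$, inequality \eqref{eq:A-cost}, and $nr_0^z\le B$.

\emph{Pools.} We order cells by the hierarchy, again using $\preceq$. For a cell $N$, define a measure $h_N$ on $P$, its total $m_N$, and a density $\delta_N$ by
\[
h_N(p)=\mathbf 1[p\in N]+\sum_{a:N_a\preceq N}x_{pa},\qquad m_N=\sum_p h_N(p),\qquad \delta_N=\frac1{m_N}\sum_{a:N_a=N}y_a|v_a|.
\]
Call $N$ \emph{sparse} if $\sum_{N'\succeq N}\delta_{N'}\le\eta$. A \emph{pool cell} is a maximal cell that is not sparse. Its \emph{pool} consists of the free columns whose home is that cell or lies below it. Each free column is in exactly one pool or has a sparse home.

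The pool cells are disjoint, so those below a cell $N'$ satisfy $\sum m_N\le m_{N'}$. As in \eqref{eq:base}, we get
\begin{equation}\label{eq:pools}
\sum_{N\text{ pool cell}}m_Ns_N^z\le\frac1\eta\sum_{N'}\delta_{N'}m_{N'}s_{N'}^z\lesssim B.
\end{equation}

\emph{Rounding the pools.} We use iterative rounding~\cite{LRS}. Start with $\hat y_a=(1-2\eta)y_a$ for all columns in pools. Call a facility \emph{tight} if its fractional variables sum to $1$. While some variable is fractional, do the following.
\begin{itemize}
\item If some pool has between $1$ and $2\Gamma$ fractional variables, set them to zero.
\item Otherwise, let $q$ be the number of fractional variables. Consider the changes to these variables that preserve $\sum_a\hat y_av_a$ in every pool and the sum at every tight facility. The pools impose fewer than $q/2$ equations. The tight facilities impose at most $q/2$, since each has at least two fractional variables. So a nonzero direction exists. Choose its sign so that the weight does not increase. Move until a variable becomes integral or another facility becomes tight.
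\end{itemize}
The first step occurs at most once per pool, and the process ends after polynomially many steps. Throughout, the sum at each facility is at most $1$. Let $S_1$ consist of the options of the columns with $\hat y_a=1$. It has distinct facilities and the required weight.

Consider the pool of a cell $N$. The total profile of its chosen options is coordinatewise at most the profile of its stock. So we can assign exactly $v_o$ to each chosen option $o$ from this stock. The stock has total amount at most $m_N$, and each column in the pool has $|v_a|\le m_N/K$. The unassigned amount is therefore at most $2\eta m_N+2\Gamma m_N/K=3\eta m_N$. Scatter it on $h_N$. For every sparse cell $N$, scatter the stock of the columns with home $N$ on $h_N$.

\emph{Load and cost.} The forwarded stock arrives as a measure $\sum_N\gamma_Nh_N$. Here $\gamma_N=\delta_N$ for sparse cells, $\gamma_N\le3\eta$ for pool cells, and $\gamma_N=0$ otherwise. Along any chain of cells, these coefficients sum to at most $4\eta$. The cells containing a point $p$ form a chain, and so do the cells above a home $N_a$. Hence the load of $p$ is at most $4\eta(1+\sum_ax_{pa})\le8\eta$.

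A piece of $p$ from the stock of $a$ that is handled at a cell $N$ travels along three segments.
\begin{enumerate}[nosep]
\item It goes from $p$ to $f_a$. These segments cost at most $B$ in total, by \eqref{lp:cost}.
\item It goes to a point of $N$, or to a facility $f_{a'}$ with $N_{a'}\preceq N$. By \eqref{eq:home}, this distance is at most $9s_N+10s_N+9s_N$. These segments cost $\lesssim B$, by \eqref{eq:home} for sparse cells and \eqref{eq:pools} for pool cells.
\item If it is scattered on the stock of $a'$, it continues from $f_{a'}$ to a point $p'$. The total amount that does so is at most $4\eta x_{p'a'}$, so these segments cost at most $B$.
\end{enumerate}
The routing therefore has cost $\lesssim B$.
\end{proof}

\subsection{Routing the Remaining Columns}

\begin{lemma}\label{lem:rest}
In polynomial time we can find a set $S_2$ of options, with distinct facilities in the islands of $\cA$ and total weight at most $\sum_{Q\in\cA}\kappa(Q)$, and a routing of the stock of all columns that are not free. The routing assigns to each $o\in S_2$ a profile $v'_o\le v_o$ with $|v_o-v'_o|\le\eps|v_o|/2$. It has load at most $15\eta/\eps+2\eta$ at every point and cost $\lesssim B$.
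\end{lemma}

\begin{proof}
Let $Q\in\cA$. Take a set of options attaining $\kappa(Q)$, and let $V$ be its total profile. Let $Y$ be the profile of the stock of $\In(Q)$. By \eqref{lp:balance} and $U(Q)\le\eta$, we have $|Y-\pi(Q)|\le3\eta\mu(Q)$. Hence $|Y-V|\le5\eta\mu(Q)$.

For every class $t$ with $V_t>0$, offer each of these options $o$ the amount $v_{o,t}\min\{1,Y_t/V_t\}$ from this stock. The total shortfall is at most $5\eta\mu(Q)$. Discard every option whose shortfall exceeds $\eps|v_o|/2$. The discarded options have total size at most $10\eta\mu(Q)/\eps$. Put the other options in $S_2$ and assign them what they were offered.

At most $5\eta\mu(Q)+10\eta\mu(Q)/\eps\le15\eta\mu(Q)/\eps$ of the stock remains. Scatter it uniformly on $Q\cap P$. The islands of $\cA$ are disjoint, so this causes load at most $15\eta/\eps$. Each piece travels to its facility $f_a$ and then at most $r_Q$ further. Since $|Y|\le2\mu(Q)$, the total cost is $\lesssim B$ by \eqref{lp:cost} and \eqref{eq:A-cost}.

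For each rare bag $b$, scatter the stock of the dropped columns with label $b$ uniformly on $b\cap P$. By \eqref{lp:mass}, this adds load at most $2u_b$ to the points of $b$. The values $u_b$ of the rare bags containing a given point sum to at most $\eta$, so the added load is at most $2\eta$. Each piece travels to its facility and then at most $r_b$ further. The cost is $\lesssim B+\sum_bu_b\pr(b)\lesssim B$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:main}}

Let $S=S_1\cup S_2$. No free column has its facility in an island of $\cA$, so the facilities of $S$ are distinct. Its weight is at most $k$ by \eqref{eq:A-weight}.

Combine the routings of Lemmas~\ref{lem:free} and~\ref{lem:rest}. Let $A(p,o)$ be the amount of $p$ assigned to $o$, and let $T(p,p')$ be the amount of $p$ forwarded to $p'$. For each $p$, these amounts sum to $1$. Let $C\lesssim B$ be the cost of the combined routing. Every column sum of the matrix $T$ is at most
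\[
8\eta+15\eta/\eps+2\eta\le25\eta/\eps=\eps/4.
\]
Put $\gamma=\eps/4$. Every column sum of $T^j$ is then at most $\gamma^j$.

We let a forwarded piece follow the point that receives it, repeatedly if necessary. Formally, set
\[
\varphi=\sum_{j\ge0}T^jA=(\mathrm{Id}-T)^{-1}A.
\]
Since $T^j\to0$, every row of $\varphi$ sums to $1$.

The term $j=0$ gives each $o\in S$ a profile within $\eps|v_o|/2$ of $v_o$, of size at most $|v_o|$. The remaining terms add a total amount of at most $\gamma|v_o|/(1-\gamma)\le\eps|v_o|/3$. Hence $|\varphi_o-v_o|\le\eps|v_o|$, and $(S,\varphi)$ is an $\eps$-solution.

To bound its cost, start one unit at each point and move it according to $T$ and $A$ until it is assigned. After $j$ steps, at most $\gamma^j$ units are waiting at any one point. So the $z$-th powers of the lengths of step $j+1$ add up to at most $\gamma^jC$. By the triangle inequality and Minkowski's inequality,
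\[
\cost(\varphi)^{1/z}\le\sum_{j\ge0}\gamma^{j/z}C^{1/z}\le\frac{C^{1/z}}{1-4^{-1/z}}.
\]
Thus $\cost(\varphi)\lesssim B\lesssim\OPT$.

Both hierarchies have $O(\log(n\diam(X)/d_{\min}))$ levels. Hence the linear program has polynomial size, and polynomially many values of $B$ are tried. The dynamic program for $\kappa$ has $(2n+1)^\Gamma$ states per facility. All other steps take time polynomial in the input size and $1/\eps$. \qed

\section{Algorithms for Specific Clustering Problems}\label{sec:apps}

For fixed $\Gamma$, Theorem~\ref{thm:main} applies to any constraint for which we can test in polynomial time whether a facility may receive a given profile. We simply list the at most $|F|(n+1)^\Gamma$ options. This section records two consequences whose guarantees do not involve $\Gamma$.

\subsection{Constraints on Cluster Sizes}

Suppose that each facility $f$ has an arbitrary set $A_f\subseteq\{1,\dots,n\}$ of allowed sizes, and that opening $f$ with size $s$ has weight $w(f,s)$. Theorem~\ref{thm:main} with $\Gamma=1$ and Observation~\ref{obs:integral} give the following.

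\begin{corollary}\label{cor:size}
For $k$-median and $k$-means with arbitrary size constraints, there is a $\poly(1/\eps)$-approximation that runs in time polynomial in the input size and $1/\eps$. It opens distinct facilities $f$ with sizes $s_f\in A_f$ such that $\sum_fw(f,s_f)\le k$. It assigns between $\lfloor(1-\eps)s_f\rfloor$ and $\lceil(1+\eps)s_f\rceil$ points to each of them.
\end{corollary}

Taking $A_f=\{1,\dots,u_f\}$ gives hard capacities, and taking $A_f=\{l_f,\dots,u_f\}$ adds non-uniform lower bounds. Weights that depend only on $f$ give the knapsack versions. The weights may also be any function of the load, monotone or not.

\subsection{Fairness Together with Size Constraints}

In $(\alpha,\beta)$-fair clustering~\cite{Bera} we have $\ell$ possibly overlapping groups. Group $j$ must form at least a $\beta_j$ fraction and at most an $\alpha_j$ fraction of every cluster. Nonnegative combinations of fair clusters are fair, a property also used in~\cite{Bera,Bercea}. It lets us add fairness after the sizes have been fixed.

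\begin{corollary}\label{cor:fair}
Consider $k$-median or $k$-means with arbitrary size constraints and $(\alpha,\beta)$-fairness for any number of groups. In time polynomial in the input size and $1/\eps$, we can find a fractional assignment of cost at most $\poly(1/\eps)$ times the optimum that is an $\eps$-solution for the size constraints and is exactly fair. For disjoint groups, it can be made integral with the size bounds of Corollary~\ref{cor:size} and an additive fairness violation of less than $2$.
\end{corollary}

\begin{proof}
Ignoring fairness, compute an $\eps$-solution $(S,\varphi)$ by Theorem~\ref{thm:main} with $\Gamma=1$. Ignoring sizes and the budget, use linear programming to compute a cheapest fractional assignment $\xi$ of $P$ to $F$ in which every cluster is fair. Its cost is at most the optimum. Let $m_f=\sum_p\xi(p,f)$, and define
\[
\psi(p,o)=\sum_{f:m_f>0}\ \sum_{q\in P}\frac{\xi(p,f)\,\xi(q,f)\,\varphi(q,o)}{m_f}.
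\]
Then $\sum_o\psi(p,o)=1$. Each cluster of $\psi$ is a nonnegative combination of clusters of $\xi$, so it is fair. Its size is $\sum_p\psi(p,o)=\sum_q\varphi(q,o)$.

Each summand corresponds to a path $p,f,q,f_o$. The three edges of these paths are distributed as $\xi$, $\xi$ and $\varphi$. Hence $\cost(\psi)\le3^{z-1}(2\cost(\xi)+\cost(\varphi))$. For disjoint groups, apply Observation~\ref{obs:integral}, using the groups and the set of remaining points as classes. Each group count and each cluster size changes by less than $1$.
\end{proof}

\section{The Dependence on the Number of Classes}\label{sec:hard}

In this section we show that $\Gamma$ must enter both the ratio and the running time of Theorem~\ref{thm:main}. We use the following result.

\begin{proposition}[Petrank~\cite{Petrank}]\label{prop:petrank}
There is a constant $\zeta>0$ for which the following problem is NP-hard. Given a 3-dimensional matching instance with $N$ elements, each in a bounded number of triples, distinguish the case that it has a perfect matching from the case that every matching has at most $(1-\zeta)N/3$ triples.
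\end{proposition}

\begin{theorem}\label{thm:hard}
There is a constant $\eps_0>0$ such that the following hold, even with unit weights.
\begin{enumerate}[nosep,label=(\roman*)]
\item For every integer $q\ge1$ there is $\Gamma\le2^{O(q)}$ such that, on instances with $\Gamma$ classes, it is NP-hard to find an $\eps_0$-solution of cost less than $\eps_0q^z\cdot\OPT$.
\item If $\Gamma$ is part of the input, it is NP-hard to distinguish instances with a $0$-solution from instances with no $\eps_0$-solution.
\end{enumerate}
\end{theorem}

\begin{proof}
Let $\eps_0=\zeta/6$. The points are the elements and the facilities are the triples. The metric is the distance in their incidence graph, truncated at $q$. This graph has bounded degree. So we can greedily partition the elements into $2^{O(q)}$ classes such that distinct elements of a class are at graph distance more than $q+1$. Each triple has one option, whose profile is that of its three elements. The budget is $k=N/3$.

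A perfect matching gives a $0$-solution of cost $N$. Suppose instead that every matching has at most $(1-\zeta)N/3$ triples, and consider any $\eps_0$-solution. Let a maximal matching among its triples have $m$ members. Every other chosen triple meets this matching. So the chosen triples cover at most
\[
3m+2(N/3-m)\le(1-\zeta/3)N
\]
elements, and at least $2\eps_0N$ elements are uncovered.

A chosen triple receives at most $3\eps_0$ units from classes that are absent from its profile. This accounts for at most $\eps_0N$ units in total. Hence at least $\eps_0N$ units of uncovered elements are assigned to triples that contain a different element of the same class. Each such unit travels distance $q$, so the cost is at least $\eps_0q^zN$. This proves (i).

For (ii), give every element its own class. Then no such units can exist, and so there is no $\eps_0$-solution.
\end{proof}

\section{Conclusions and Open Questions}\label{sec:concl}

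We showed that, for a fixed number of classes, a small violation suffices for a polynomial-time constant-factor approximation under any constraint on the profile of a cluster. No closure property of the constraint is needed, and the budget on the centers is met exactly.

Our result does not remove the violation. With $\eps=0$, the problem contains capacitated $k$-median and fair $k$-median with a fixed number of groups, and the question from~\cite{BFS} of a constant ratio for fair clustering without violation is not settled here. Our ratio is a polynomial of large degree in $\Gamma/\eps$, while the lower bound is polylogarithmic in $\Gamma$. Can the ratio be made polylogarithmic in $\Gamma/\eps$? Can the running time be made fixed-parameter tractable in $\Gamma$ and $1/\eps$?

We also allow only one constraint that couples different clusters, namely the budget. It would be interesting to handle a prescribed constraint matrix, in which every row must be used exactly once. Finally, we measure the violation relative to the size of a cluster, and we do not know whether every entry of its profile can be preserved within a factor of $1\pm\eps$.

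\end{document}
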